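\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fmt}[lemma]{First Main Theorem}
\newtheorem{smt}[lemma]{Second Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\kp}{\mathcal{K}}
\newcommand{\xp}{\mathcal{X}}
\newcommand{\dd}{\overline{\mathcal{D}}}
\newcommand{\se}{\mathrel{\diagup\hspace{-0.45em}\searrow}}
\newcommand{\sm}{\smallsetminus}

\title{Simple Homotopy Theory of Finite Spaces:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Barmak and Minian proved that finite spaces, up to addition and removal of weak points, classify the simple homotopy types of finite complexes. They also determined which maps of finite spaces induce simple homotopy equivalences. We give a short proof of both theorems, including their assertions about collapses.

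\noindent For the first theorem, every simplicial collapse that we need comes from one move, the deletion of a dominated simplex. For the second, we round a continuous map of polyhedra to a map of finite spaces by recording which barycentric coordinates are largest. This replaces simplicial approximation and contiguity classes.
\end{abstract}

\section{Introduction}

Whitehead \cite{Whi1,Whi2} compared simplicial complexes by means of elementary collapses, each of which removes a pair of simplices. The resulting notion of simple homotopy type is finer than that of homotopy type, and it is basic in piecewise-linear topology.

\medskip

Finite topological spaces are connected with complexes by two functors studied by McCord \cite{Mcc}: a finite $T_0$-space $X$ has an order complex $\kp(X)$, and a finite complex $K$ has a face poset $\xp(K)$. Stong \cite{Sto} described the homotopy types of finite spaces by one-point moves, and Osaki \cite{Osa} showed that these moves preserve the simple homotopy type of $\kp(X)$. Barmak and Minian \cite{BM} then found the move which captures this type exactly, the removal of a \emph{weak point}. In both settings we write $\searrow$ for a sequence of elementary collapses and $\se$ for the equivalence relation which collapses generate.

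\begin{fmt}[Barmak--Minian]
Let $X,Y$ be finite $T_0$-spaces and $K,L$ finite simplicial complexes.
\begin{enumerate}
\item[(a)] $X\se Y$ is equivalent to $\kp(X)\se\kp(Y)$, and $X\searrow Y$ implies $\kp(X)\searrow\kp(Y)$.
\item[(b)] $K\se L$ is equivalent to $\xp(K)\se\xp(L)$, and $K\searrow L$ implies $\xp(K)\searrow\xp(L)$.
\end{enumerate}
\end{fmt}

The original proof is in \cite{BM}; see also \cite[Chapter 4]{Book}. A second proof of the collapse in (a) appears in \cite{BM2}. It combines a result on joins of finite spaces, a lemma on cones over collapsible complexes and Osaki's theorem. Boulet, Fieux and Jouve \cite{BFJ} recover the equivalences through a parallel theory for graphs. All these treatments quote the theorem that a complex $K$ and its barycentric subdivision $K'$ have the same simple homotopy type.

In Section 3 a single lemma does all the simplicial work. It gives the collapse in (a), and it shows that one complex, natural in $K$, collapses to both $K$ and $K'$. The gain in that section is one of economy. Its outline and its two arguments with weak point removals are those of \cite{BM}, and the proof of the collapse in (a) is a shortened form of the filtration used there.

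\medskip

The second theorem concerns maps. It involves the class $\dd$ generated, under the 2-out-of-3 rule, by the maps for which every minimal open set has contractible preimage.

\begin{smt}[Barmak--Minian]
Let $f$ be a map of finite $T_0$-spaces and $\varphi$ a simplicial map of finite complexes.
\begin{enumerate}
\item[(a)] $|\kp(f)|$ is a simple homotopy equivalence exactly when $f\in\dd$.
\item[(b)] $|\varphi|$ is a simple homotopy equivalence exactly when $\xp(\varphi)\in\dd$.
\end{enumerate}
\end{smt}

That maps in $\dd$ induce simple homotopy equivalences is the easier half, and Barmak \cite{Bar} has since given a short proof of a stronger statement. The converse is proved in \cite{BM} with the simplicial approximation theorem for maps and for homotopies, three lemmas on contiguity and approximations, and an induction in which the domain is subdivided repeatedly.

Our main simplification is here. To a continuous map $g$ we associate the map of face posets which sends a small simplex $\sigma$ to the set of vertices whose coordinate is largest at some point of $g(|\sigma|)$. No choices are involved, and the construction commutes strictly with inclusions of complexes. It can therefore be carried along a formal deformation with no further work. It is a variant of simplicial approximation, related to the approximation of maps by subdivisions of finite spaces due to Hardie and Vermeulen \cite{HV}. We have not found this argument in the literature.

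\medskip

No result of \cite{BM} is assumed. We quote only the three standard facts (F1)--(F3) below, and the First Main Theorem needs only (F1).

\section{Preliminaries}

Finite spaces will be non-empty and $T_0$, and complexes will be finite, non-empty and simplicial. We identify finite spaces with finite posets, so that continuous means order preserving. For $x\in X$ put
$$U_x=\{y \mid y\le x\},\qquad F_x=\{y\mid y\ge x\},$$
and let $\hat U_x$, $\hat F_x$ be these sets with $x$ removed.

The simplices of $\kp(X)$ are the non-empty chains of $X$, and $\xp(K)$ is the set of simplices of $K$ ordered by inclusion. Both constructions act on maps by taking images. The barycentric subdivisions are $K'=\kp(\xp(K))$ and $X'=\xp(\kp(X))$, and we use the same notation for maps. We write $K^n$ for the $n$-th barycentric subdivision and identify $|K^n|$ with $|K|$ as usual.

\begin{enumerate}
\item[(F1)] Two maps between finite spaces are homotopic if and only if they are joined by a finite sequence of maps in which consecutive terms satisfy $f\le g$ or $f\ge g$ pointwise (\cite{Sto}; \cite[Corollary 1.2.6]{Book}).
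\item[(F2)] If $f\le g$, then $|\kp(f)|\simeq|\kp(g)|$ \cite[1.3]{Qui}. By (F1), the same holds whenever $f\simeq g$.
\item[(F3)] The largest diameter of a simplex of $K^n$ tends to $0$ as $n\to\infty$ \cite[Section 3.3]{Spa}.
\end{enumerate}

By (F1), a space with a maximum or a minimum is contractible, and reversing the order preserves contractibility. A complex $K$ is a \emph{cone} with apex $a$ if $\sigma\cup\{a\}\in K$ for all $\sigma\in K$. In that case $\xp(K)$ is contractible, because $\sigma\subseteq\sigma\cup\{a\}\supseteq\{a\}$. We also recall an argument of Stong \cite{Sto}.

\begin{lemma}\label{stong}
A contractible finite space $Z$ with more than one point has distinct points $y,a$ such that $Z\sm\{y\}$ is contractible and every point comparable with $y$ is comparable with $a$.
\end{lemma}

\begin{proof}
By (F1) some map $f\neq 1_Z$ is comparable with $1_Z$, say $f\le 1_Z$. Let $y$ be minimal with $f(y)\ne y$ and put $a=f(y)<y$. If $z<y$, then $z=f(z)\le a$, so $a$ is the maximum of $\hat U_y$. This gives the claim on comparability. It also shows that $y\mapsto a$ defines a retraction onto $Z\sm\{y\}$, which is therefore contractible.
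\end{proof}

The following notions are from \cite{BM}. A point $x\in X$ is \emph{weak} if $\hat U_x$ or $\hat F_x$ is contractible, and its removal is an \emph{elementary collapse}. A map $f:X\to Y$ is \emph{distinguished} if $f^{-1}(U_y)$ is contractible for all $y\in Y$. Homeomorphisms are distinguished. So is
$$h:X'\to X,\qquad h(C)=\max C,$$
since $h^{-1}(U_x)$ is the face poset of the cone $\kp(U_x)$.

A class of maps has the \emph{2-out-of-3 property} if, whenever $gf\simeq k$ and two of $f,g,k$ are in the class, so is the third. We denote by $\dd$ the smallest class of maps of finite spaces which has this property and contains the distinguished maps. It is closed under composition and, as it contains the identities, under homotopy.

\medskip

An \emph{elementary collapse} of a complex removes two simplices $S$ and $aS=S\cup\{a\}$, where $aS$ is the only simplex properly containing $S$. We call an injective simplicial map $i:L\to K$ an \emph{expansion} if $K\searrow i(L)$. As in \cite{BM}, a \emph{simple homotopy equivalence} is a map homotopic to a composite of realizations of expansions and homotopy inverses of such realizations. It follows from the definition that these maps have the 2-out-of-3 property.

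\section{Collapses and Subdivisions: The First Main Theorem}

For a simplex $\sigma$ of $K$, let $K-\sigma$ be the subcomplex of simplices which do not contain $\sigma$. We say that it is obtained by \emph{deleting} $\sigma$.

\begin{defi}
A simplex $\sigma\in K$ is \emph{dominated} by a vertex $a\notin\sigma$ if $\tau\cup\{a\}\in K$ for every simplex $\tau\supseteq\sigma$ of $K$.
\end{defi}

The term is taken from \cite{BP}. The next lemma is well known; compare \cite[Lemma 2.7]{Wel}.

\begin{lemma}\label{dom}
If $\sigma$ is dominated, then $K\searrow K-\sigma$.
\end{lemma}

\begin{proof}
The simplices containing $\sigma$ fall into pairs $\{\tau,\tau\cup\{a\}\}$ with $a\notin\tau\supseteq\sigma$. Remove these pairs in order of decreasing dimension. At the turn of $\tau$, any remaining simplex containing $\tau$ lies in the pair of some $\rho\supseteq\tau$ with $\dim\rho\le\dim\tau$, so $\rho=\tau$. Thus each removal is an elementary collapse.
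\end{proof}

We show first that both functors preserve collapses.

\begin{prop}\label{collapses}
\textup{(a)} If $X\searrow Y$, then $\kp(X)\searrow\kp(Y)$.

\textup{(b)} If $K\searrow L$, then $\xp(K)\searrow\xp(L)$.
\end{prop}

\begin{proof}
It is enough to treat elementary collapses.

(a) Let $Y=X\sm\{x\}$. Reversing the order if necessary, assume that $\hat U_x$ is contractible. For $Z\subseteq\hat U_x$, let $K_Z$ consist of the chains of $X$ which avoid $x$ or lie in $Z\cup F_x$. Since $K_{\hat U_x}=\kp(X)$, it suffices to prove that $K_Z\searrow\kp(Y)$ for contractible $Z$. We use Lemma \ref{dom} and induction on the size of $Z$. If $Z=\{a\}$, the vertex $x$ is dominated by $a$, and deleting it leaves $\kp(Y)$. Otherwise take $y,a\in Z$ as in Lemma \ref{stong}. Each point of a chain in $Z\cup F_x$ through $y$ is comparable with $a$. So the edge $\{x,y\}$ is dominated by $a$ in $K_Z$, and deleting it leaves $K_{Z\sm\{y\}}$.

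(b) Let $L=K\sm\{S,aS\}$. The point $S$ of $\xp(K)$ is weak because $\hat F_S=\{aS\}$. Once it is removed, the points below $aS$ are the proper faces of $aS$ other than $S$. They form a cone with apex $a$, so $aS$ is now weak.
\end{proof}

Next we compare each object with its subdivision, by means of two cylinders.

For a map $f:X\to Y$, the \emph{non-Hausdorff mapping cylinder} $B(f)$ of \cite{BM} is the set $X\sqcup Y$ with the given orders on $X$ and $Y$, and with $x<y$ whenever $f(x)\le y$.

For a complex $K$, write $\hat\sigma$ for the vertex of $K'$ given by $\sigma\in K$. The vertex set of the complex $Q(K)$ is the disjoint union of those of $K$ and $K'$. Its simplices are the non-empty sets
$$\tau\cup\{\hat\sigma_1,\dots,\hat\sigma_r\},\qquad \tau\subseteq\sigma_1\subsetneq\dots\subsetneq\sigma_r,$$
where $r\ge0$ and $\tau$ is empty or a simplex of $K$. We call $\tau$ the \emph{base} and $\{\hat\sigma_1,\dots,\hat\sigma_r\}$ the \emph{top}. This is the simplicial mapping cylinder of the identity of $K$ (see \cite{Whi1,Coh}). It is natural: a simplicial map $\varphi:K\to L$ and its subdivision $\varphi'$ together define a simplicial map $Q(\varphi):Q(K)\to Q(L)$.

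\begin{prop}\label{cylinders}
\textup{(a)} If $f:X\to Y$ is distinguished, then $B(f)$ collapses to $X$ and to $Y$. In particular, taking $f=h$, we get $X'\se X$.

\textup{(b)} $Q(K)$ collapses to $K$ and to $K'$. In particular $K'\se K$.
\end{prop}

\begin{proof}
(a) To reach $X$, remove the points of $Y$, always choosing a minimal remaining one. At the turn of $y$, the points below it form the contractible space $f^{-1}(U_y)$. To reach $Y$, remove the points of $X$, always choosing a maximal remaining one. At the turn of $x$, the points above it have the minimum $f(x)$.

(b) To reach $K$, delete the vertices $\hat\sigma$ in order of increasing $\dim\sigma$. Whether a simplex survives depends only on its top. At the turn of $\hat\sigma$, a surviving simplex containing it has $\sigma_1=\sigma$, so any vertex of $\sigma$ can be added to its base. Hence $\hat\sigma$ is dominated.

To reach $K'$, delete the simplices $\sigma$ of $K$ in order of decreasing dimension. Now survival depends only on the base. At the turn of $\sigma$, a surviving simplex containing it has base exactly $\sigma$, so $\hat\sigma$ can be added to its top. Hence $\sigma$ is dominated. In both cases Lemma \ref{dom} applies at each step.
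\end{proof}

For a deformation from $K$ to $K'$ through stellar subdivisions, see \cite[Section 3]{Koz}. The naturality of $Q(K)$ will save us an argument in Section 4.

\begin{remark}
The names of points and vertices do not matter. By (a), two homeomorphic spaces are both equivalent to a copy disjoint from them. By (b), two isomorphic complexes are both equivalent to one copy of their subdivision on new vertices.
\end{remark}

\begin{fmt}
Let $X,Y$ be finite spaces and $K,L$ complexes.
\begin{enumerate}
\item[(a)] $X\se Y$ is equivalent to $\kp(X)\se\kp(Y)$, and $X\searrow Y$ implies $\kp(X)\searrow\kp(Y)$.
\item[(b)] $K\se L$ is equivalent to $\xp(K)\se\xp(L)$, and $K\searrow L$ implies $\xp(K)\searrow\xp(L)$.
\end{enumerate}
\end{fmt}

\begin{proof}
By Proposition \ref{collapses}, $\kp$ and $\xp$ preserve $\searrow$, so they induce maps between the sets of $\se$-classes. By Proposition \ref{cylinders}, $\xp(\kp(X))\se X$ and $\kp(\xp(K))\se K$. The induced maps are therefore mutually inverse bijections.
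\end{proof}

\section{Rounding Continuous Maps: The Second Main Theorem}

We begin by checking that expansions of complexes give maps in $\dd$.

\begin{lemma}\label{exp}
If $i:L\to K$ is an expansion, then $\xp(i)\in\dd$.
\end{lemma}

\begin{proof}
Isomorphisms induce homeomorphisms, so we may assume that $i$ is the inclusion of $L=K\sm\{S,aS\}$ given by an elementary collapse. Let $p:\xp(K)\to\xp(K)\sm\{S\}$ send $S$ to $aS$ and fix the other points. It is order preserving, and it is distinguished because each $p^{-1}(U_T)$ has the maximum $T$. The inclusion $p\,\xp(i)$ is also distinguished. Indeed, the preimage of $U_T$ has a maximum if $T\in L$, and for $T=aS$ it is the cone in the proof of Proposition \ref{collapses}(b). Now use the 2-out-of-3 property.
\end{proof}

Let $L$ have $N$ vertices. Write $y(v)$ for the barycentric coordinate of $y\in|L|$ at the vertex $v$, and give $|L|$ the metric $\max_v|y(v)-z(v)|$. For a non-empty set $A\subseteq|L|$ define
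$$t(A)=\{v \mid y(v)=\max_w y(w)\ \text{ for some } y\in A\}.$$
This set is non-empty and grows with $A$. The key observation is the following.
\begin{equation}\label{small}
\text{If $A$ has diameter less than $1/N$, then $t(A)$ is a simplex of $L$.}
\end{equation}
To see this, fix $z\in A$. Each $v\in t(A)$ has coordinate at least $1/N$ at some point of $A$, so $z(v)>0$. Thus $t(A)$ is contained in the support of $z$, which is a simplex.

\begin{defi}
The $n$-th \emph{rounding} of a continuous map $g:|K|\to|L|$ is
$$r_n(g):\xp(K^n)\to\xp(L),\qquad \sigma\mapsto t\big(g(|\sigma|)\big),$$
where $|\sigma|$ denotes the closed simplex.
\end{defi}

By (\ref{small}), (F3) and uniform continuity, $r_n(g)$ is a well-defined order preserving map for all large $n$. Since $\xp(K^{n+1})=\xp(K^n)'$, we may also compose $n$ maps $h$ to obtain $h^n:\xp(K^n)\to\xp(K)$. This map is in $\dd$, and $|\sigma|\subseteq|h^n(\sigma)|$ for every $\sigma\in K^n$.

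\begin{lemma}\label{round}
Let $g:|K|\to|L|$ be continuous. In each of the following cases, the conclusion holds for all sufficiently large $n$.
\begin{enumerate}
\item[(i)] If $g\simeq g'$, then $r_n(g)\simeq r_n(g')$.
\item[(ii)] If $i:L\to M$ is simplicial and injective, then $r_n(|i|g)=\xp(i)\,r_n(g)$.
\item[(iii)] If $\varphi:K\to L$ is simplicial, then $r_n(|\varphi|)\le\xp(\varphi)\,h^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H$ be a homotopy from $g$ to $g'$. By uniform continuity and (F3), there is an $m$ such that, for all large $n$, the sets
$$A_k(\sigma)=H\big(|\sigma|\times[\tfrac{k-1}{m},\tfrac km]\big)\qquad(\sigma\in K^n,\ 1\le k\le m)$$
have diameter less than $1/N$. By (\ref{small}), $G_k(\sigma)=t(A_k(\sigma))$ defines an order preserving map $\xp(K^n)\to\xp(L)$. We have $r_n(H_{(k-1)/m})\le G_k\ge r_n(H_{k/m})$ for each $k$, and (F1) applies.

(ii) The map $|i|$ only renames coordinates and adds coordinates equal to zero.

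(iii) The map $|\varphi|$ sends $|\sigma|$ into the closed simplex $|\varphi(h^n(\sigma))|$. Only vertices of that simplex have non-zero coordinates there.
\end{proof}

The harder half of the theorem now follows.

\begin{prop}\label{hard}
If $\varphi:K\to L$ is simplicial and $|\varphi|$ is a simple homotopy equivalence, then $\xp(\varphi)\in\dd$.
\end{prop}

\begin{proof}
Call a map $g$ from $|K|$ to the realization of a complex \emph{good} if $r_n(g)\in\dd$ for all large $n$. We use the three parts of Lemma \ref{round} with the 2-out-of-3 property. By (i), goodness depends only on the homotopy class of $g$. By (iii), for any simplicial map $\psi$ defined on $K$, the map $|\psi|$ is good if and only if $\xp(\psi)\in\dd$. In particular the identity of $|K|$ is good. By (ii) and Lemma \ref{exp}, if $i$ is an expansion, then $g$ is good if and only if $|i|g$ is good.

Thus a good map stays good when it is followed by $|i|$. It also stays good when it is followed by a homotopy inverse $u$ of $|i|$, because $|i|ug\simeq g$. Starting from the identity, we find that every simple homotopy equivalence with domain $|K|$ is good. So $|\varphi|$ is good, and $\xp(\varphi)\in\dd$.
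\end{proof}

\begin{smt}
Let $f:X\to Y$ be a map of finite spaces and $\varphi:K\to L$ a simplicial map.
\begin{enumerate}
\item[(a)] $|\kp(f)|$ is a simple homotopy equivalence exactly when $f\in\dd$.
\item[(b)] $|\varphi|$ is a simple homotopy equivalence exactly when $\xp(\varphi)\in\dd$.
\end{enumerate}
\end{smt}

\begin{proof}
(a) By (F2), the class of maps $f$ for which $|\kp(f)|$ is a simple homotopy equivalence has the 2-out-of-3 property. If $f$ is distinguished, the inclusions $i:X\to B(f)$ and $j:Y\to B(f)$ are in this class, by Propositions \ref{cylinders}(a) and \ref{collapses}(a). Since $i\le jf$, so is $f$. Hence the class contains $\dd$.

Conversely, if $|\kp(f)|$ is a simple homotopy equivalence, then $f'\in\dd$ by Proposition \ref{hard}. As $fh=hf'$, we get $f\in\dd$.

(b) One implication is Proposition \ref{hard}. For the other, let $\xp(\varphi)\in\dd$. By (a), $|\varphi'|$ is a simple homotopy equivalence. The map $Q(\varphi)$ restricts to $\varphi'$ and to $\varphi$, and the inclusions of $K,K'$ in $Q(K)$ and of $L,L'$ in $Q(L)$ are expansions by Proposition \ref{cylinders}(b). By the 2-out-of-3 property, $|Q(\varphi)|$ is a simple homotopy equivalence, and then so is $|\varphi|$.
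\end{proof}

\begin{remark}
We also recover the other description of $\dd$ in \cite{BM}, as the class generated by the inclusions $X\sm\{x\}\to X$ with $x$ weak. These inclusions lie in $\dd$ by Proposition \ref{collapses}(a) and the theorem. The relation $i\le jf$ above shows that the class they generate contains every distinguished map.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Book} J.A. Barmak. \textit{Algebraic Topology of Finite Topological Spaces and Applications}. Lecture Notes in Math. 2032, Springer (2011).

\bibitem{Bar} J.A. Barmak. \textit{On Quillen's Theorem A for posets}. J. Combin. Theory Ser. A 118 (2011); arXiv:1005.0538.

\bibitem{BM} J.A. Barmak and E.G. Minian. \textit{Simple homotopy types and finite spaces}. Adv. Math. 218 (2008), 87--104; arXiv:math/0611158.

\bibitem{BM2} J.A. Barmak and E.G. Minian. \textit{One-point reductions of finite spaces, h-regular CW-complexes and collapsibility}. Algebr. Geom. Topol. 8 (2008), 1763--1780.

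\bibitem{BP} J.-D. Boissonnat and S. Pritam. \textit{Edge collapse and persistence of flag complexes}. Proc. 36th Symposium on Computational Geometry (2020).

\bibitem{BFJ} R. Boulet, E. Fieux and B. Jouve. \textit{Simplicial simple-homotopy of flag complexes in terms of graphs}. European J. Combin. 31 (2010); arXiv:0809.1751.

\bibitem{Coh} M.M. Cohen. \textit{Simplicial structures and transverse cellularity}. Ann. of Math. 85 (1967), 218--245.

\bibitem{HV} K.A. Hardie and J.J.C. Vermeulen. \textit{Homotopy theory of finite and locally finite $T_0$-spaces}. Exposition. Math. 11 (1993), 331--341.

\bibitem{Koz} D.N. Kozlov. \textit{Simple homotopy types of Hom-complexes, neighborhood complexes, Lov\'asz complexes, and atom crosscut complexes}. Topology Appl. 153 (2006); arXiv:math/0503613.

\bibitem{Mcc} M.C. McCord. \textit{Singular homology groups and homotopy groups of finite topological spaces}. Duke Math. J. 33 (1966), 465--474.

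\bibitem{Osa} T. Osaki. \textit{Reduction of finite topological spaces}. Interdiscip. Inform. Sci. 5 (1999), 149--155.

\bibitem{Qui} D. Quillen. \textit{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}. Adv. Math. 28 (1978), 101--128.

\bibitem{Spa} E.H. Spanier. \textit{Algebraic Topology}. McGraw-Hill (1966).

\bibitem{Sto} R.E. Stong. \textit{Finite topological spaces}. Trans. Amer. Math. Soc. 123 (1966), 325--340.

\bibitem{Wel} V. Welker. \textit{Constructions preserving evasiveness and collapsibility}. Discrete Math. 207 (1999), 243--255.

\bibitem{Whi1} J.H.C. Whitehead. \textit{Simplicial spaces, nuclei and $m$-groups}. Proc. London Math. Soc. 45 (1939), 243--327.

\bibitem{Whi2} J.H.C. Whitehead. \textit{Simple homotopy types}. Amer. J. Math. 72 (1950), 1--57.

\end{thebibliography}
\end{document}
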